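\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wt}{\widetilde}
\newcommand{\tod}{\stackrel{d}{\to}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{A short proof of asymptotic normality and analysis of variance for log-likelihood ratios in spiked matrix models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Banerjee and Ma showed that, in multi-spiked Gaussian matrix models with sub-Gaussian priors and a weak enough signal, the log-likelihood ratio is asymptotically normal and is approximated by a weighted sum of bipartite signed cycles. We give a short, self-contained proof that needs no limit theorem for the cycles. Convexity bounds the variance of a truncated log-likelihood ratio from above, and its covariances with the cycles bound it from below. The two bounds agree in the limit, and this forces both the normal law and the cycle decomposition.

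\medskip\noindent
\textit{Keywords:} Contiguity; Gaussian convexity; Second moment; Signal detection; Signed cycles.
\end{abstract}

\section{Introduction}

We observe a matrix $X\in\R^{n\times p}$ and wish to decide whether it contains a low-rank signal. Let $Z\in\R^{n\times p}$ have i.i.d.\ $N(0,1)$ entries. Let $\Theta\in\R^{n\times\kappa}$ and $U\in\R^{p\times\kappa}$ have i.i.d.\ centered rows with covariance matrices $\Sigma_\Theta$ and $\Sigma_U$, the three matrices being independent. There are two versions of the problem.
\begin{itemize}
\item The unnormalized version is
\begin{equation}\label{eq:unnorm}
H_0: X=Z\qquad\text{vs.}\qquad H_1: X=p^{-1/2}\,\Theta U'+Z,
\end{equation}
where the prime denotes transposition. It includes Gaussian mixtures.
\item The normalized version is
\begin{equation}\label{eq:norm}
H_0: X=Z\qquad\text{vs.}\qquad H_1: X=\Theta V'+Z,\quad V=U(U'U)^{-1/2}.
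\end{equation}
It includes spiked Wishart matrices. Here $\Sigma_U$ is invertible, and a pseudo-inverse is used when $U'U$ is singular.
\end{itemize}
Write $\bbP_{0,n}$ and $\bbP_{1,n}$ for the laws of $X$ under the two hypotheses. The optimal test is based on $L_n=\mathrm{d}\bbP_{1,n}/\mathrm{d}\bbP_{0,n}$, which we study as $n\to\infty$ with $p/n\to\gamma\in(0,\infty)$.

Banks et al.\ \cite{BMVVX} and Perry et al.\ \cite{PWBM} used second moments to find conditions for contiguity in such models. Normal limits for $\log L_n$ were obtained by Onatski, Moreira and Hallin \cite{OMH} for uniformly distributed spikes, and by El Alaoui and Jordan \cite{EJ}, through the cavity method, for one spike with bounded entries. Banerjee and Ma \cite{BM} treated any fixed number of spikes with sub-Gaussian priors, and also decomposed $\log L_n$ into bipartite signed cycles. More recently, Choo and Lee \cite{CL} handled one spike with symmetric priors and non-Gaussian noise, using a multigraph expansion in the tradition of Aizenman, Lebowitz and Ruelle \cite{ALR}.

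\subsection{Main contributions}

The proof in \cite{BM} has four components: a joint central limit theorem for the cycles under $H_0$, obtained by counting words; another under $H_1$; a Gaussian form of Janson's second moment method \cite{Janson}; and the second moment of a truncated likelihood ratio. The recent argument of Dey and Kang \cite{DK} for the Potts spin glass also passes through the Gaussian limit of cycle statistics. We prove the main theorems of \cite{BM} in full and keep only the last component.
\begin{enumerate}[(1)]
\item Asymptotic normality is reduced to a lower bound on a variance. A chain of convexity inequalities traps the moment generating function of the truncated log-likelihood ratio. It becomes Gaussian as soon as the variance matches the logarithm of the second moment of the ratio.
\item The lower bound comes from one covariance per cycle length, which integration by parts turns into traces of $\kappa\times\kappa$ matrices. The cycle decomposition is then the case of equality in Bessel's inequality.
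\end{enumerate}
No moment of a cycle beyond the second is needed, and no cycle is analyzed under $H_1$. One argument covers \eqref{eq:unnorm} and \eqref{eq:norm}, and it removes the restriction in \cite{BM} on the number of cycles in the decomposition. The Gaussianity of the noise is used in an essential way.

The tools come from spin glass theory. The convexity principle is the easier half of a theorem of W.-K.~Chen \cite{Chen}, whose mechanism goes back to Auffinger and Chen \cite{AC}. The work closest to ours is that of Schertzer \cite{Sch} on the critical Sherrington--Kirkpatrick model; see also Y.~Chen \cite{YChen}. Schertzer bounds the variance of the free energy from above by this convexity, and from below by Gibbs cumulants along cycles and an overlap estimate of Talagrand. We use both of his ideas. His two bounds are of different orders. What we add is that in the present models they match, that the necessary overlap estimate follows from the second moment itself, and that the match yields the whole theorem.

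\subsection{Organization}
Section \ref{sec:result} states the convexity inequalities and the theorems. Section \ref{sec:cycle} computes the second moment and the covariances, and Section \ref{sec:proof} deduces the theorems. The convexity inequalities are proved in the appendix.

\section{Main results}\label{sec:result}

\subsection{Preliminaries}

We write $\E_0$ and $\Var_0$ for mean and variance under $H_0$. For matrices, $\|\cdot\|$ is the spectral norm, $\rho(\cdot)$ the spectral radius, $\otimes$ the Kronecker product and $\preceq$ the semidefinite order.

\paragraph{Contiguity and convexity}
The laws $\bbP_{0,n}$ and $\bbP_{1,n}$ are mutually contiguous if $\bbP_{0,n}(A_n)\to0$ is equivalent to $\bbP_{1,n}(A_n)\to0$ for every sequence of events $A_n$. We use Le Cam's first and third lemmas in the following form \cite[Chapter 6]{vdV}: if $\log L_n\tod N(-\sigma^2/2,\sigma^2)$ under $H_0$, then the laws are mutually contiguous and $\log L_n\tod N(\sigma^2/2,\sigma^2)$ under $H_1$. The limit under $H_0$ will come from the next proposition.

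\begin{prop}[Gaussian convexity]\label{prop:convex}
Let $F:\R^N\to\R$ be smooth and convex, with bounded derivatives of every positive order. Suppose that $\E e^{F}=1$ under the standard Gaussian measure. Then for $0<\lambda<1$,
\begin{equation}\label{eq:chain}
\Var F\;\le\;-2\,\E F\;\le\;\frac{2\log \E e^{\lambda F}}{\lambda(\lambda-1)}\;\le\;\log\E e^{2F}.
\end{equation}
\end{prop}

\begin{remark}
The four terms are twice the slopes of a tangent and three chords of $\lambda\mapsto\lambda^{-1}\log\E e^{\lambda F}$, which is convex \cite{Chen}. The bounds on $\Var F$ by the second and fourth terms appear in \cite{Sch}.
\end{remark}

\paragraph{Bipartite signed cycles}
To a tuple $w=(i_0,j_0,\dots,i_{k-1},j_{k-1})\in([n]\times[p])^k$, where $[n]=\{1,\dots,n\}$, attach the $2k$ matrix positions
\[
e_1=(i_0,j_0),\quad e_2=(i_1,j_0),\quad e_3=(i_1,j_1),\quad\dots,\quad e_{2k}=(i_0,j_{k-1}).
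\]
Call $w$ \emph{simple} if its row indices are distinct and its column indices are distinct.

\begin{definition}[\cite{BM}]
The bipartite signed cycle of length $2k$ and its centered version are
\[
B_{n,k}=n^{-k}\sum_{w\text{ simple}}X(e_1)\cdots X(e_{2k}),\qquad W_{n,k}=B_{n,k}-p\one_{k=1}.
\]
Both are zero when $k>\min(n,p)$.
\end{definition}

\paragraph{Sub-Gaussian prior distributions}
A centered random vector $Y$ has \emph{variance proxy} $\Gamma\succeq0$ if $\E e^{t'Y}\le e^{t'\Gamma t/2}$ for all $t$. Expanding at $t=0$ shows that $\mathrm{Cov}(Y)\preceq\Gamma$.

Throughout, the rows of $\Theta$ and $U$ have variance proxies $\wt\Sigma_\Theta$ and $\wt\Sigma_U$, and $\kappa,\Sigma_\Theta,\Sigma_U,\wt\Sigma_\Theta,\wt\Sigma_U$ are fixed. The row distributions may otherwise vary with $n$. Their moments of each order are uniformly bounded, so the weak law of large numbers and Lyapunov's central limit theorem apply.

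\subsection{Statement of theorems}

\begin{theorem}\label{thm:main}
In problem \eqref{eq:unnorm}, let $p/n\to\gamma\in(0,\infty)$ and assume
\begin{equation}\label{eq:cond}
\rho(\wt\Sigma_\Theta\wt\Sigma_U)\,\rho(\Sigma_\Theta\Sigma_U)<\gamma.
\end{equation}
Let $h_1\ge\dots\ge h_\kappa\ge0$ be the eigenvalues of $\Sigma_\Theta\Sigma_U$, and put
\[
\mu_k=\sum_{i=1}^\kappa h_i^k,\qquad
\sigma^2=\sum_{k=1}^\infty\frac{\mu_k^2}{2k\gamma^k}=-\frac12\sum_{i,j=1}^\kappa\log\Big(1-\frac{h_ih_j}{\gamma}\Big).
\]
\begin{enumerate}
\item The laws $\bbP_{0,n}$ and $\bbP_{1,n}$ are mutually contiguous.
\item We have $\log L_n\tod N(-\sigma^2/2,\sigma^2)$ under $H_0$ and $\log L_n\tod N(\sigma^2/2,\sigma^2)$ under $H_1$. Equivalently,
\begin{equation}\label{eq:series}
L_n\tod\exp\Big\{\sum_{k=1}^\infty\frac{2\mu_kZ_k-\mu_k^2}{4k\gamma^k}\Big\},
\end{equation}
where the $Z_k$ are independent normal variables of variance $2k\gamma^k$, with mean $0$ under $H_0$ and mean $\mu_k$ under $H_1$.
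\item For every sequence of integers $m_n\to\infty$, under either hypothesis,
\begin{equation}\label{eq:anova}
\log L_n-\sum_{k=1}^{m_n}\frac{2\mu_k(B_{n,k}-p\one_{k=1})-\mu_k^2}{4k\gamma^k}\to0\quad\text{in probability.}
\end{equation}
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:norm}
In problem \eqref{eq:norm}, let $p/n\to\gamma\in(0,\infty)$ and assume
\[
\rho(\Sigma_U^{-1/2}\wt\Sigma_U\Sigma_U^{-1/2}\wt\Sigma_\Theta)\,\rho(\Sigma_\Theta)<\gamma.
\]
Then parts 1--3 of Theorem \ref{thm:main} hold, the $h_i$ now being the eigenvalues of $\Sigma_\Theta$.
\end{theorem}

For $A,\Gamma\succeq0$, the quantity $\rho(A\Gamma)=\|A^{1/2}\Gamma A^{1/2}\|$ is symmetric in $A$ and $\Gamma$ and monotone in each. Hence \eqref{eq:cond} gives $h_1^2<\gamma$, and $\sigma^2$ is finite.

\begin{remark}
These statements contain Theorems 1 and 2 of \cite{BM}, which have $\|\cdot\|$ in place of $\rho(\cdot)\le\|\cdot\|$ and require $m_n=o(\sqrt{\log n})$. The minus sign in the closed form of $\sigma^2$ is missing from the 2018 preprint. For Gaussian priors, Theorem \ref{thm:norm} covers the whole range $h_1<\sqrt\gamma$ of the sphericity test in \cite{OMH}.
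\end{remark}

\section{Covariances of bipartite signed cycles}\label{sec:cycle}

In both problems the signal can be written as
\begin{equation}\label{eq:common}
M=\Theta V',\qquad V=p^{-1/2}\,UT,
\end{equation}
where the $\kappa\times\kappa$ matrix $T$ is a function of $U$ and tends to $I$ in probability. For \eqref{eq:unnorm}, take $T=I$. For \eqref{eq:norm}, take $T=\Sigma_U^{1/2}(U'U/p)^{-1/2}$ and then rename $U\Sigma_U^{-1/2}$ as $U$. The new rows have covariance $I$ and proxy $\Sigma_U^{-1/2}\wt\Sigma_U\Sigma_U^{-1/2}$, so the hypothesis of Theorem \ref{thm:norm} becomes \eqref{eq:cond}. From now on we work with \eqref{eq:common} under \eqref{eq:cond}.

Let $\Omega$ be the event that all entries of $\Theta$ and $U$ are at most $\log n$ in absolute value and
\[
\max\big\{\|\Theta'\Theta/n-\Sigma_\Theta\|,\ \|U'U/p-\Sigma_U\|,\ \|T-I\|\big\}\le\delta_n .
\]
By a union bound and the law of large numbers, we may choose $\delta_n\to0$ so that $\bbP(\Omega)\to1$. With $\ell_M(x)=\exp\{\Tr(x'M)-\frac12\Tr(M'M)\}$, we have $L_n(x)=\E\,\ell_M(x)$. Define
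\[
\wt L_n(x)=\E[\ell_M(x)\mid\Omega],\qquad F_n=\log\wt L_n .
\]
Since $\E_0\ell_M=1$ for each fixed $M$,
\begin{equation}\label{eq:trunc}
\E_0\wt L_n=1,\qquad \E_0|L_n-\wt L_n|\le2\,\bbP(\Omega^c)\to0 .
\end{equation}

The following is all we need to know about the cycles. Write $(n)_k=n(n-1)\cdots(n-k+1)$.

\begin{prop}\label{prop:cycle}
\begin{enumerate}[(i)]
\item Under $H_0$ the variables $W_{n,k}$, $k\ge1$, are centered and uncorrelated, with $\E_0W_{n,k}^2=2k\,(n)_k(p)_k/n^{2k}$.
\item For each fixed $k$, $\E_0[W_{n,k}F_n]\to\mu_k$.
\end{enumerate}
\end{prop}

\subsection{Preliminaries}

Given $x$, the \emph{posterior} is the law with density $\ell_M(x)/\wt L_n(x)$ relative to the prior conditioned on $\Omega$. Let $\langle\cdot\rangle$ denote the average over independent posterior samples $(\Theta_a,U_a)$, $a=1,2,\dots$, with associated matrices $T_a,V_a,M_a$.

Differentiating $\ell_M$ in the entry $x(e)$ multiplies it by $M(e)$. The chain rule for $\log\wt L_n$ therefore gives the usual cumulant formula
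\begin{equation}\label{eq:cumulant}
\partial_{e_1}\cdots\partial_{e_r}F_n=\sum_\tau(-1)^{|\tau|-1}(|\tau|-1)!\,\big\langle M_{\tau(1)}(e_1)\cdots M_{\tau(r)}(e_r)\big\rangle .
\end{equation}
Here $\tau$ runs over the partitions of $[r]$, the $|\tau|$ blocks of each are numbered in some fixed way, and $\tau(s)$ is the number of the block containing $s$. For each $n$ these derivatives are bounded, because $M$ is bounded on $\Omega$. The Hessian is a covariance matrix, so $F_n$ is convex. Thus \eqref{eq:chain} applies to $F_n$.

Define the overlap matrices
\[
P_{ab}=\Theta_a'\Theta_b/n,\qquad Q_{ab}=V_a'V_b,\qquad\text{and put}\quad D=\|P_{12}\|+\|Q_{12}\| .
\]
For samples in $\Omega$ we have $P_{aa}\to\Sigma_\Theta$ and $Q_{aa}\to\Sigma_U$ uniformly. In particular $\|\Theta_a\|/\sqrt n$ and $\|V_a\|$, and hence all the overlaps, are bounded by a constant independent of $n$.

The first limit in the next lemma is obtained along the lines of \cite{BM}.

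\begin{lemma}\label{lem:second}
We have $\E_0\wt L_n^2\to e^{\sigma^2}$ and $\E_0\langle D\rangle\to0$.
\end{lemma}

\begin{proof}
We start with a standard linearization, used for instance in \cite{HKZ}. Let $Y$ have variance proxy $\Gamma$, let $A\succeq0$ satisfy $\rho(A\Gamma)<1$, and let $g$ be an independent standard normal vector. Then
\begin{equation}\label{eq:quad}
\E e^{Y'AY/2}=\E e^{g'A^{1/2}Y}\le\E e^{g'A^{1/2}\Gamma A^{1/2}g/2}=\det(I-A\Gamma)^{-1/2},
\end{equation}
with equality if $Y\sim N(0,\Gamma)$.

Take two independent samples from the \emph{prior}, with events $\Omega_1,\Omega_2$, and let $R=\Tr(M_1'M_2)$. Since $\E_0[\ell_{M_1}\ell_{M_2}]=e^R$, every function $f\ge0$ of two samples satisfies
\begin{equation}\label{eq:two}
\E_0\big[\wt L_n^2\langle f\rangle\big]=\bbP(\Omega)^{-2}\,\E\big[fe^R\one_{\Omega_1\cap\Omega_2}\big].
\end{equation}
Writing the rows of $\Theta_a$ and $U_a$ as column vectors $\theta_{a,i}$ and $u_{a,j}$, we have
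\[
R=\sqrt{n/p}\;\eta'(T_1\otimes T_2)\,\xi,\qquad
\xi=\frac1{\sqrt n}\sum_{i}\theta_{1,i}\otimes\theta_{2,i},\qquad
\eta=\frac1{\sqrt p}\sum_{j}u_{1,j}\otimes u_{2,j}.
\]
By the central limit theorem, $R\tod R_\infty=\gamma^{-1/2}\eta_\infty'\xi_\infty$, where $\xi_\infty\sim N(0,\Sigma_\Theta\otimes\Sigma_\Theta)$ and $\eta_\infty\sim N(0,\Sigma_U\otimes\Sigma_U)$ are independent. Integrating out $\xi_\infty$ and using \eqref{eq:quad},
\[
\E e^{R_\infty}=\det\big(I-\gamma^{-1}(\Sigma_\Theta\Sigma_U)\otimes(\Sigma_\Theta\Sigma_U)\big)^{-1/2}=e^{\sigma^2}.
\]

Next we show that $e^R\one_{\Omega_1\cap\Omega_2}$ is uniformly integrable. By \eqref{eq:cond} and continuity, there are $q>1$ and $\epsilon>0$ such that
\[
A=q^2\gamma^{-1}\,\Sigma_\Theta\otimes\wt\Sigma_\Theta+\epsilon I
\qquad\text{and}\qquad
\Gamma=\Sigma_U\otimes\wt\Sigma_U+\epsilon I
\]
satisfy $\rho(A\Gamma)<1$. Let $n$ be large and condition on a first sample in $\Omega_1$. Then $\xi$ and $\eta$ are sums of independent sub-Gaussian vectors, and have proxies $P_{11}\otimes\wt\Sigma_\Theta$ and $(U_1'U_1/p)\otimes\wt\Sigma_U\preceq\Gamma$. On the event $\|T_2-I\|\le\delta_n$, which contains $\Omega_2$ and does not involve $\Theta_2$,
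\[
q^2(n/p)\,(T_1\otimes T_2)(P_{11}\otimes\wt\Sigma_\Theta)(T_1\otimes T_2)'\preceq A .
\]
Integrating over $\Theta_2$ on this event, and then over $U_2$ by \eqref{eq:quad}, gives
\[
\E\big[e^{qR}\one_{\Omega_1\cap\Omega_2}\big]\le\E\big[e^{\eta'A\eta/2}\one_{\Omega_1}\big]\le\det(I-A\Gamma)^{-1/2}.
\]
This proves uniform integrability, and \eqref{eq:two} with $f=1$ yields the first claim.

Under the prior, $D\to0$ in probability by the law of large numbers, and $D$ is at most a constant $C$ on $\Omega_1\cap\Omega_2$. So \eqref{eq:two} with $f=D$ yields $\E_0[\wt L_n^2\langle D\rangle]\to0$. For every $t>0$,
\[
\E_0\langle D\rangle\le e^{2t}\,\E_0\big[\wt L_n^2\langle D\rangle\big]+C\,\bbP_{0,n}(F_n<-t).
\]
By \eqref{eq:chain} and the first claim, $F_n$ has bounded mean and variance, so it is tight. Let $n\to\infty$ and then $t\to\infty$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:cycle}}

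Put $X_w=X(e_1)\cdots X(e_{2k})-\one_{k=1}$, so that $W_{n,k}=n^{-k}\sum_{w\text{ simple}}X_w$.

\paragraph{Proof of part (i)}
For $k=1$ the $X_w=X_{ij}^2-1$ are independent and centered, with variance $2$. For $k\ge2$, $X_w$ is a product of distinct entries along a cycle, and so is centered. If a simple tuple $\bar w$ of any length does not trace the same cycle, some entry occurs exactly once in $X_wX_{\bar w}$, and $\E_0[X_wX_{\bar w}]=0$. Otherwise this expectation is $1$. There are $(n)_k(p)_k$ choices of $w$, and then $2k$ choices of a starting row and a direction for $\bar w$. \hfill$\square$

\paragraph{Proof of part (ii)}
For simple $w$, Gaussian integration by parts gives
\[
\E_0[X_wF_n]=\E_0[\partial_{e_1}\cdots\partial_{e_{2k}}F_n].
\]
We integrate once in each entry if $k\ge2$, and twice in the same entry if $k=1$. By \eqref{eq:cumulant},
\[
\E_0[W_{n,k}F_n]=\sum_\tau(-1)^{|\tau|-1}(|\tau|-1)!\;\E_0\langle J_\tau\rangle,
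\qquad
J_\tau=n^{-k}\sum_{w\text{ simple}}\ \prod_{s=1}^{2k}M_{\tau(s)}(e_s),
\]
where the number of partitions $\tau$ depends only on $k$.

On $\Omega$ the entries of $M$ are $O(n^{-1/2}\log^2n)$, and only $O(n^{2k-1})$ tuples are not simple. Including those tuples therefore changes $J_\tau$ by $O(n^{-1}\log^{4k}n)$. The sum over all tuples is a trace, so, uniformly over samples in $\Omega$,
\begin{align*}
J_\tau&=n^{-k}\Tr\big(M_{\tau(1)}M_{\tau(2)}'\cdots M_{\tau(2k-1)}M_{\tau(2k)}'\big)+o(1)\\
&=\Tr\big(Q_{\tau(1)\tau(2)}P_{\tau(2)\tau(3)}\cdots Q_{\tau(2k-1)\tau(2k)}P_{\tau(2k)\tau(1)}\big)+o(1).
\end{align*}
If $\tau$ has one block, its coefficient is $1$ and the trace tends uniformly to $\Tr((\Sigma_U\Sigma_\Theta)^k)=\mu_k$. Otherwise some factor is an overlap of two different samples, and the remaining factors are bounded. In that case $|\E_0\langle J_\tau\rangle|\le C_k\E_0\langle D\rangle+o(1)$, which tends to zero by Lemma \ref{lem:second}. \hfill$\square$

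\section{Proof of main results}\label{sec:proof}

We prove Theorems \ref{thm:main} and \ref{thm:norm} together, in the form \eqref{eq:common}. Put
\[
S_{n,m}=\sum_{k=1}^m\frac{\mu_k}{2k\gamma^k}W_{n,k},\qquad \sigma_m^2=\sum_{k=1}^m\frac{\mu_k^2}{2k\gamma^k}.
\]

\subsection{Proof of parts 1 and 2}

\paragraph{Step 1.}
For fixed $m$, Proposition \ref{prop:cycle} shows that $S_{n,m}$ is centered and that $\E_0S_{n,m}^2$ and $\E_0[S_{n,m}F_n]$ both tend to $\sigma_m^2$. Hence
\begin{equation}\label{eq:bessel}
0\le\Var_0(F_n-S_{n,m})=\Var_0F_n-\sigma_m^2+o(1).
\end{equation}
As $m$ is arbitrary, $\liminf\Var_0F_n\ge\sigma^2$. The last term of \eqref{eq:chain} tends to $\sigma^2$ by Lemma \ref{lem:second}. So all four terms tend to $\sigma^2$, that is,
\begin{equation}\label{eq:limits}
\Var_0F_n\to\sigma^2,\qquad \E_0F_n\to-\sigma^2/2,\qquad \E_0e^{\lambda F_n}\to e^{\lambda(\lambda-1)\sigma^2/2}\quad(0<\lambda<1).
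\end{equation}

\paragraph{Step 2.}
Under $H_0$ the sequence $F_n$ is tight. Let $Y$ be a subsequential limit in law. Since $\E_0e^{F_n}=1$, the variables $e^{\lambda F_n}$ are uniformly integrable for each $0<\lambda<1$, and so $\E e^{\lambda Y}=e^{\lambda(\lambda-1)\sigma^2/2}$. Both sides are analytic on the strip $0<\operatorname{Re}\lambda<1$ and continuous up to the imaginary axis. They therefore agree on that axis, which identifies the characteristic function of $Y$. Thus $F_n\tod N(-\sigma^2/2,\sigma^2)$.

By \eqref{eq:trunc} and tightness, $L_n/\wt L_n-1=e^{-F_n}(L_n-\wt L_n)$ tends to zero in probability, so
\begin{equation}\label{eq:close}
\log L_n-F_n\to0\quad\text{in probability under }H_0 .
\end{equation}
This gives the limit of $\log L_n$ under $H_0$. Le Cam's lemmas give part 1 and the limit under $H_1$. Finally, the exponent in \eqref{eq:series} is normal with variance $\sigma^2$, and its mean is $-\sigma^2/2$ under $H_0$ and $\sigma^2/2$ under $H_1$. \hfill$\square$

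\subsection{Proof of part 3}

Fix $m$. By \eqref{eq:bessel} and \eqref{eq:limits}, $\Var_0(F_n-S_{n,m})\to\sigma^2-\sigma_m^2$. Once $m_n\ge m$, Proposition \ref{prop:cycle}(i) gives
\[
\Var_0(S_{n,m_n}-S_{n,m})\le\sum_{k>m}\frac{\mu_k^2}{2k\gamma^k}\Big(\frac{p}{n\gamma}\Big)^k\to\sigma^2-\sigma_m^2,
\]
where dominated convergence applies because $\mu_k\le\kappa h_1^k$ and $h_1^2<\gamma$. Hence
\[
\limsup_{n\to\infty}\Var_0(F_n-S_{n,m_n})\le4(\sigma^2-\sigma_m^2).
\]
Letting $m\to\infty$ and using $\E_0F_n\to-\sigma^2/2$, we obtain $F_n-S_{n,m_n}+\sigma_{m_n}^2/2\to0$ in $L^2(\bbP_{0,n})$. Together with \eqref{eq:close}, this is \eqref{eq:anova} under $H_0$. By contiguity it also holds under $H_1$. \hfill$\square$

\appendix
\section{Appendix: Proof of Proposition \ref{prop:convex}}

Let $\Phi(\lambda)=\lambda^{-1}\log\E e^{\lambda F}$, which is finite because $F$ is Lipschitz. Following \cite{Chen}, we obtain its convexity from the Bou\'e--Dupuis formula \cite{BD}: for $\lambda>0$,
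\begin{equation}\label{eq:BD}
\Phi(\lambda)=\max_v\ \E\Big[F\Big(\beta_1+\lambda\int_0^1v_t\,\mathrm{d}t\Big)-\frac\lambda2\int_0^1|v_t|^2\,\mathrm{d}t\Big].
\end{equation}
Here $\beta$ is a standard Brownian motion in $\R^N$, and $v$ ranges over bounded progressively measurable processes.

To verify \eqref{eq:BD}, let $G(t,x)=\lambda^{-1}\log\E e^{\lambda F(x+\beta_1-\beta_t)}$. Then $G(0,0)=\Phi(\lambda)$ and $G(1,\cdot)=F$, and the backward heat equation for $e^{\lambda G}$ reads
\[
\partial_tG+\tfrac12\Delta G=-\tfrac\lambda2|\nabla G|^2 .
\]
Differentiating under the expectation shows that $\nabla G$ and $\nabla^2G$ are bounded, since $\nabla F$ and $\nabla^2F$ are. It\^o's formula for $Y_t=\beta_t+\lambda\int_0^tv_s\,\mathrm{d}s$ now gives
\[
\E\Big[F(Y_1)-\frac\lambda2\int_0^1|v_t|^2\,\mathrm{d}t\Big]=\Phi(\lambda)-\frac\lambda2\,\E\int_0^1|v_t-\nabla G(t,Y_t)|^2\,\mathrm{d}t .
\]
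The last integral is nonnegative. It vanishes for $v_t=\nabla G(t,Y_t)$, where $Y$ solves $\mathrm{d}Y_t=\mathrm{d}\beta_t+\lambda\nabla G(t,Y_t)\,\mathrm{d}t$ with $Y_0=0$, an equation with bounded Lipschitz drift. This proves \eqref{eq:BD}.

For each $v$, the expectation in \eqref{eq:BD} is convex in $\lambda$, because $F$ is convex. So $\Phi$ is convex on $(0,\infty)$. Since $\Phi(\lambda)=\E F+\frac\lambda2\Var F+O(\lambda^2)$, it extends to $0$ with $\Phi(0)=\E F$ and $\Phi'(0)=\frac12\Var F$. Comparing slopes, for $0<\lambda<1$,
\[
\Phi'(0)\le\Phi(1)-\Phi(0)\le\frac{\Phi(1)-\Phi(\lambda)}{1-\lambda}\le\Phi(2)-\Phi(1).
\]
As $\Phi(1)=0$, multiplying by $2$ gives \eqref{eq:chain}. \hfill$\square$

\end{document}
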